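\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem*{introconjecture}{Conjecture}
\newtheorem*{introcorollary}{Corollary}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal A}

\title{Affine relations of maximally positive polynomial systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A real sparse polynomial system is maximally positive if its number of nondegenerate positive solutions reaches the Kouchnirenko bound for complex solutions. Bihan conjectured in 2015 that the support of such a system has a basis of affine relations with coefficients at most $2$ in absolute value. We disprove this conjecture in every dimension $n\ge3$, using supports with $n+3$ points for which every basis has a coefficient at least $n$ in absolute value. We also construct a maximally positive system whose support has no nonzero relation at all with coefficients in $\{-2,\dots,2\}$. We then prove a corrected statement. If a system with $n+k+1$ monomials reaches the Kouchnirenko bound with real solutions, then its support has $k$ independent relations with coefficients at most $2k^{3/2}(n+1)$ in absolute value. Hence, for each fixed $k\ge2$, the optimal bound grows linearly with $n$. The proof rests on a bound for the number of real solutions in terms of the volume of any nonaffine integer lifting of the support.
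\end{abstract}

\maketitle

\section*{Introduction}

Consider a system of real Laurent polynomial equations
\begin{equation}\label{eq:system}
f_1(x)=\dots=f_n(x)=0,\qquad f_l(x)=\sum_{i=1}^Nc_{li}\,x^{a_i},
\end{equation}
whose \emph{support} $\A=\{a_1,\dots,a_N\}\subset\Z^n$ lies in no affine hyperplane. The integer $k=N-n-1$ is the \emph{codimension} of $\A$, and we assume $k\ge1$. Let $\Vol(\A)$ be $n!$ times the Euclidean volume of $\conv(\A)$. By Kouchnirenko's theorem \cite{Kou}, the system has at most $\Vol(\A)$ nondegenerate solutions in $(\C^*)^n$, and for generic coefficients it has exactly $\Vol(\A)$ solutions there. The system is \emph{maximally positive} if it has $\Vol(\A)$ nondegenerate solutions in $\R^n_{>0}$ \cite{B15,BSS}. We call it \emph{maximally real} if it has $\Vol(\A)$ nondegenerate solutions in $(\R^*)^n$. Both properties survive small perturbations of the coefficients. It therefore makes no difference to the possible supports whether we allow zero coefficients or insist on generic ones.

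The \emph{affine relations} of $\A$ form the lattice
\[
L=\Big\{b\in\Z^N:\ \sum_ib_i=0,\ \sum_ib_ia_i=0\Big\},
\]
which has rank $k$. For $n=1$, Descartes' rule shows that the support of a maximally positive polynomial consists of consecutive integers, so $L$ is generated by relations with coefficients $(1,-2,1)$. For $k=1$, Bihan \cite{B15} classified the supports of maximally positive systems, and found that the coefficients of the generator of $L$ are at most $2$ in absolute value. He proposed the following general statement \cite[Conjecture~0.6]{B15}; see also \cite[Section~1]{BSp}.

\begin{introconjecture}[Bihan]
The support of a maximally positive system has a basis of affine relations whose coefficients are at most $2$ in absolute value.
\end{introconjecture}

Let $c(\A)$ be the least $c$ such that $L$ contains $k$ linearly independent vectors $b$ with $\|b\|_\infty\le c$. The conjecture implies $c(\A)\le2$, whether a basis is understood over $\Z$ or over $\mathbb Q$. We show that it is false, and we determine the true order of magnitude of $c(\A)$ in each codimension.

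\subsection*{Two counterexamples}
The conjecture fails as soon as $k=2$, and no other constant can take the place of~$2$.

\begin{introtheorem}[Large coefficients]\label{thm:A}
For all $n\ge3$ and $k\ge2$, there is a maximally positive system whose support $\A$ has codimension $k$, affinely generates $\Z^n$, and satisfies
\[
c(\A)\ge n\quad\text{if $k$ is even},\qquad c(\A)\ge n-1\quad\text{if $k$ is odd}.
\]
\end{introtheorem}

The case $n=3$, $k=2$ can be checked by hand. The system
\begin{equation}\label{eq:run}
23z=6(t-4)^2,\qquad y=z+t-3,\qquad z^3y^{-1}=6(z-t+5)
\end{equation}
involves the monomials $1,t,t^2,z,y,z^3y^{-1}$. Its support has volume $6$, and it has six nondegenerate positive solutions. However, in any relation which involves the last monomial, the coefficient of $z$ is a nonzero multiple of $3$ (Example~\ref{ex:run}).

The supports of Theorem~\ref{thm:A} still have $k-1$ independent relations with small coefficients. One might hope that at least one such relation always exists. This is also false.

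\begin{introtheorem}[No small relation]\label{thm:B}
There is a maximally positive system with five variables and eight monomials such that every nonzero affine relation of its support has a coefficient at least $3$ in absolute value.
\end{introtheorem}

\subsection*{The corrected statement}
Maximal positivity does force the relations to be short, and it is enough for this that the solutions be real. Logarithms are natural.

\begin{introtheorem}[Short relations]\label{thm:C}
Let $\A$ be the support of a maximally real system, and put $m=\min(k,n+1)$. Then:
\begin{enumerate}
\item $c(\A)\le2k^{3/2}(n+1)$;
\item $c(\A)\le3m(n+1)\log(8N)$;
\item there are $k$ linearly independent affine relations $b$ with $\|b\|_1\le4mk^{3/2}(n+1)$.
\end{enumerate}
\end{introtheorem}

The same bounds, multiplied by $\max(1,k/2)$, hold for bases of $L$ over $\Z$ (Remark~\ref{rem:basis}). Theorem~\ref{thm:C} is deduced from an inequality which is valid for all systems. We say that $h\in\R^N$ is \emph{affine} if $h_i=\lambda(a_i)$ for all $i$, for some affine function $\lambda$ on $\R^n$. If $h$ is not affine, then the lifted set $\A_h=\{(a_i,h_i)\}$ affinely spans $\R^{n+1}$. We write $\Vol(\A_h)$ for $(n+1)!$ times the volume of its convex hull.

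\begin{introtheorem}[Lifting bound]\label{thm:D}
For every $h\in\Z^N$ which is not affine, the system~\eqref{eq:system} has at most $2(n+1)\Vol(\A_h)$ nondegenerate solutions in $(\R^*)^n$.
\end{introtheorem}

The factor $2(n+1)$ cannot be replaced by a number smaller than $2n+1$ (Remark~\ref{rem:sharp}).

\subsection*{The method}
Both counterexamples start from a relation with a large coefficient, that is, from a binomial hypersurface $u_0^d=u_1\cdots u_d$ with $d\ge3$. By Bihan's theorem for $k=1$, a line cannot cross this hypersurface transversally in $d$ positive points. Further relations allow us to replace the line by a curve, and then the obstruction disappears. In Theorem~\ref{thm:A} the curve is rational of even degree, and it is found by splitting a real polynomial into quadratic factors. In Theorem~\ref{thm:B} we intersect two nearby plane cubics.

For Theorem~\ref{thm:D}, we multiply the coefficient of $x^{a_i}$ by $s^{h_i}$, as in Viro's method, but we treat $s$ as an unknown. This defines a curve, which meets $\{s=1\}$ in the solutions of~\eqref{eq:system}. Rolle's theorem reduces their count to that of the critical points of $s$ and of the noncompact components, and both are bounded using $\Vol(\A_h)$. For a maximally real system, it follows that no nonaffine integer vector is very close to an affine one. In other words, the dual lattice of $L$ has no short nonzero vector. Transference inequalities then give Theorem~\ref{thm:C}.

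\subsection*{Consequences}
Let $c(n,k)$ be the maximum of $c(\A)$ over the supports of codimension $k$ of maximally positive systems in $n$ variables. While $c(n,1)\le2$, Theorems~\ref{thm:A} and~\ref{thm:C} give linear growth in every other codimension.

\begin{introcorollary}
For $n\ge3$ and $k\ge2$, we have $n-1\le c(n,k)\le2k^{3/2}(n+1)$.
\end{introcorollary}

Two weaker forms of the conjecture are true. By Theorem~\ref{thm:C}(3), there are $k$ independent relations in each of which the \emph{average} absolute value of the coefficients is at most $4k^{5/2}$, whatever the dimension. Moreover, $c(\A)\le2$ whenever $\A$ has a regular unimodular balanced triangulation (Proposition~\ref{prop:balanced}).

We do not decide the conjecture for $n=2$. We also do not know whether the shortest nonzero relation can have arbitrarily large coefficients, or whether $c(n,k)$ is bounded independently of $k$. Theorem~\ref{thm:C}(2) shows that, for fixed $n$, it grows at most logarithmically with $k$.

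\subsection*{Previous work}
The case $k=1$ is studied in \cite{BBS,B15,EH}. Sturmfels \cite{St} constructed maximally real systems from regular unimodular triangulations. When the triangulation is also balanced, one obtains maximally positive systems; this goes back to Soprunova and Sottile \cite[Lemma~3.9]{SS}, see also \cite{BSp,BSS}. In this way Bihan and Spaenlehauer \cite{BSp} treated order polytopes, hypersimplices, cross polytopes and alcoved polytopes, and they verified the conjecture for these families. The recent systems of \cite{Bbinom}, with $\binom{n+k}{n}$ positive solutions, address a different question, in which the volume of the support is unrestricted.

A general upper bound for $c(n,k)$ follows from fewnomial theory. Cramer's rule gives $c(\A)\le\Vol(\A)$, and so the bound of Bihan and Sottile \cite{BS} gives $c(n,k)\le\frac{e^2+3}4\,2^{\binom k2}n^k$. Theorem~\ref{thm:C} replaces this by a bound which is linear in $n$ and polynomial in $k$.

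The tools that we combine are known. Passing from a system to the binomial equations of its relations is Gale duality \cite{BS}. Rolle's theorem on a curve is Khovanskii's method \cite{Kh}; the same distinction between compact and noncompact components is used for signed counts of solutions in \cite[Section~3]{Bdeg}. Viro deformations were used to bound numbers of real solutions by Bertrand, Bihan and Sottile \cite{BBS}. The volume formula in Lemma~\ref{lem:volume} comes from the theory of secondary polytopes \cite[Chapter~7]{GKZ}, and the Gaussian method of Lemma~\ref{lem:gauss} is due to Banaszczyk \cite{Ba93,Ba95}.

\subsection*{Organization}
Sections~\ref{sec:large} and~\ref{sec:cubics} contain the constructions for Theorems~\ref{thm:A} and~\ref{thm:B}. Theorem~\ref{thm:D} is proved in Section~\ref{sec:lifting}, and Theorem~\ref{thm:C} in Section~\ref{sec:short}. Section~\ref{sec:balanced} deals with balanced triangulations.

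\section{Relations with a large coefficient}\label{sec:large}

\subsection{A factorization lemma}

\begin{lemma}\label{lem:factor}
Let $n\ge2$, let $k\ge2$ be even, let $p\in\R[t]$ be monic of degree $nk$, and let $I\subset\R$ be a compact interval. There are polynomials $\ell,q_1,\dots,q_{n-1}\in\R[t]$ of degree $k$, all positive on $I$, such that
\[
p=\ell^n-q_1\cdots q_{n-1}.
\]
\end{lemma}

\begin{proof}
Write $\ell_0=t^k+\alpha_1t^{k-1}+\dots+\alpha_k$. For $1\le j\le k$, the coefficient of $t^{nk-j}$ in $\ell_0^n$ is $n\alpha_j$ plus a polynomial in $\alpha_1,\dots,\alpha_{j-1}$. We can thus choose real numbers $\alpha_1,\dots,\alpha_k$, one after the other, so that $\deg(\ell_0^n-p)<(n-1)k$. For $\beta>0$ put $\ell=\ell_0+\beta$ and
\[
g=\ell^n-p=(\ell_0^n-p)+\sum_{j=1}^n\binom nj\beta^j\ell_0^{\,n-j}.
\]
The polynomial $g$ has degree exactly $(n-1)k$. As $\beta\to+\infty$, both $\ell/\beta$ and $g/\beta^n$ tend to $1$ uniformly on $I$. Fix $\beta$ so that $\ell$ and $g$ are positive on $I$.

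Since $g$ has even degree, it is a product of $(n-1)k/2$ real quadratic polynomials. Collecting them in groups of $k/2$, we obtain $g=q_1\cdots q_{n-1}$ with each $q_i$ real of degree $k$. No $q_i$ vanishes on $I$, and an even number of them are negative on $I$. We change the signs of those.
\end{proof}

\subsection{The supports}
Let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. For $n\ge2$ and $k\ge2$, put
\[
\A_{n,k}=\{0,e_1,2e_1,\dots,ke_1\}\cup\{e_2,\dots,e_n\}\cup\{w\},\qquad w=ne_2-e_3-\dots-e_n .
\]
This set has $n+k+1$ points and affinely generates $\Z^n$.

\begin{lemma}\label{lem:support}
We have $\Vol(\A_{n,k})=nk$ and $c(\A_{n,k})\ge n$.
\end{lemma}

\begin{proof}
The point $e_2$ is the barycenter of the $n$ points $0,e_3,\dots,e_n,w$. Hence $\conv(\A_{n,k})$ is the simplex with vertices $0,ke_1,w,e_3,\dots,e_n$, and $\det(ke_1,w,e_3,\dots,e_n)=nk$.

The description of $e_2$ as a barycenter is an affine relation in which $w$ occurs. Therefore, among any $k$ independent relations, there is one, say $b$, whose coefficient $b_w$ is nonzero. The only points with nonzero second coordinate are $e_2$ and $w$, so $b_{e_2}+nb_w=0$. Thus $|b_{e_2}|\ge n$.
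\end{proof}

\begin{proposition}\label{prop:even}
For $n\ge2$ and even $k\ge2$, the set $\A_{n,k}$ supports a maximally positive system.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:factor} to $p=(t-1)(t-2)\cdots(t-nk)$ and $I=[1,nk]$. In the variables $(t,z,y_1,\dots,y_{n-2})$, consider the $n$ equations
\[
z=\ell(t),\qquad y_i=q_i(t)\quad(1\le i\le n-2),\qquad\frac{z^n}{y_1\cdots y_{n-2}}=q_{n-1}(t).
\]
Their exponents lie in $\A_{n,k}$. The first $n-1$ equations have independent differentials and define a graph over the $t$-axis. For $t\in I$, this graph lies in the positive orthant. On it, the difference between the two sides of the last equation is
\[
\frac{\ell^n-q_1\cdots q_{n-1}}{q_1\cdots q_{n-2}}=\frac{p}{q_1\cdots q_{n-2}},
\]
which has $nk$ simple zeros in $I$. They give $nk=\Vol(\A_{n,k})$ nondegenerate positive solutions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
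For even $k$, combine Lemma~\ref{lem:support} and Proposition~\ref{prop:even}. For odd $k$, take
\[
\A=(\A_{n-1,k-1}\times\{0\})\cup\{e_n,2e_n\}.
\]
This set has codimension $k$ and affinely generates $\Z^n$. Its convex hull is a pyramid of height $2$, so $\Vol(\A)=2\Vol(\A_{n-1,k-1})$. Adding the equation $(x_n-1)(x_n-2)=0$ to a maximally positive system supported on $\A_{n-1,k-1}$ therefore gives one supported on $\A$. The two new points have second coordinate $0$, and the argument of Lemma~\ref{lem:support} shows that $c(\A)\ge n-1$.
\end{proof}

\begin{example}[Three variables]\label{ex:run}
The system~\eqref{eq:run} has support $\A_{3,2}$ in the variables $(t,z,y)$. Its first two equations give
\[
6y(z-t+5)=6(z+1)^2-6(t-4)^2=6z^2-11z+6,
\]
so the third one becomes $(z-1)(z-2)(z-3)=0$. The solutions are
\[
z\in\{1,2,3\},\qquad t=4\pm\sqrt{23z/6},\qquad y=z+1\pm\sqrt{23z/6},
\]
with the same sign in $t$ and $y$. They are positive, because $23/6<4$, $46/6<9$ and $69/6<16$. They are nondegenerate, because the three roots in $z$ are simple and $t\ne4$.
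\end{example}

\section{A support without small relations}\label{sec:cubics}

We first construct two plane cubics of the form $u_0^3=u_1u_2u_3$ which meet in nine positive points. The condition on angles in the proof is the classical group law of a real cubic with an isolated double point.

\begin{lemma}\label{lem:cubics}
There are linear forms $u_0,\dots,u_3,v_0,\dots,v_3$ on $\R^3$, with $u_1,u_2,u_3$ independent, such that the projective curves
\[
u_0^3=u_1u_2u_3\qquad\text{and}\qquad v_0^3=v_1v_2v_3
\]
meet transversally in nine points, each represented by a vector on which all eight forms are positive.
\end{lemma}

\begin{proof}
Let $u_1,u_2,u_3$ be the coordinates of $\R^3$, and put $u_0=(u_3-u_1-u_2)/3$ and $F=u_0^3-u_1u_2u_3$. Let $\gamma(t)=(t^3,1,(1+t)^3)$. Then $u_0(\gamma(t))=t+t^2$ and $F(\gamma(t))=0$. For $t>0$, the vectors $\gamma(t)$ represent distinct projective points, and the four forms $u_i$ are positive on them. At these vectors we also have $\partial F/\partial u_1=-u_0^2-u_2u_3\neq0$.

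\emph{Step 1: a cubic through nine points $\gamma(t_j)$.} Put $\omega=e^{2\pi\mathrm i/3}$. Let $W$ be the space of real polynomials of degree at most $9$ whose value at $\omega$ is real; it has dimension $9$. The forms $u_0,u_1,u_2$ are a basis of the linear forms, and their compositions with $\gamma$ are $t+t^2$, $t^3$ and $1$, which are real at $\omega$. Hence $G\mapsto G\circ\gamma$ maps the real cubic forms to $W$. This map is onto. Indeed, its image contains the polynomials $t^{3i}(t+t^2)^j$ with $i,j\ge0$, $i+j\le3$ and $j\le2$, and these have the nine distinct degrees $0,2,3,\dots,9$.

As $t$ runs over $(0,+\infty)$, the argument of $\omega-t$ runs over $(2\pi/3,\pi)$. This interval contains $7\pi/9$, so there are distinct positive numbers $t_1,\dots,t_9$ for which the arguments of the $\omega-t_j$ add up to $7\pi$. Then $\prod_j(t-t_j)$ belongs to $W$, and it equals $G(\gamma(t))$ for some real cubic form $G$. At $\gamma(t_j)$, the differential $dF$ is nonzero and vanishes on $\gamma'(t_j)$, whereas $dG$ does not vanish on $\gamma'(t_j)$. So for every $\varepsilon\neq0$, the curves $F=0$ and $F+\varepsilon G=0$ meet transversally at the nine points $\gamma(t_j)$.

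\emph{Step 2: the shape of the second cubic.} Consider the map $\Phi(v_0,\dots,v_3)=v_0^3-v_1v_2v_3$ from quadruples of real linear forms to real cubic forms. Its differential at $(u_0,\dots,u_3)$ is
\[
(\dot v_0,\dots,\dot v_3)\longmapsto3u_0^2\dot v_0-u_2u_3\dot v_1-u_1u_3\dot v_2-u_1u_2\dot v_3 .
\]
The last three terms produce all the cubic monomials in $u_1,u_2,u_3$ other than the three cubes. Modulo these monomials, $u_0^2u_i\equiv u_i^3/9$ for $i=1,2,3$. The differential is therefore onto. Consequently, for small $\varepsilon\ne0$ we can write $F+\varepsilon G=\Phi(v_0,\dots,v_3)$ with each $v_i$ so close to $u_i$ that it is positive on the nine vectors $\gamma(t_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $\A\subset\Z^5$ be the set of exponents of the monomials
\begin{align*}
(U_0,U_1,U_2,U_3)&=(1,\ x_1,\ x_2,\ x_1^{-1}x_2^{-1}),\\
(V_0,V_1,V_2,V_3)&=(x_5,\ x_3x_5,\ x_4x_5,\ x_3^{-1}x_4^{-1}x_5).
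\end{align*}
Its affine relations are the vectors $(3i,-i,-i,-i,3j,-j,-j,-j)$ with $i,j\in\Z$. Each nonzero one has a coefficient at least $3$ in absolute value. The convex hull of $\A$ is the simplex whose vertices are the exponents of $U_1,U_2,U_3,V_1,V_2,V_3$. In the matrix with columns $(1,a)$, where $a$ runs over these vertices, subtract the last row from the first. The result is block diagonal, with two blocks of determinant $\pm3$. Thus $\Vol(\A)=9$.

The eight monomials define an isomorphism from $(\C^*)^5$ onto the set $X$ of points of $\mathbb P^7$ with nonzero coordinates such that
\[
U_0^3=U_1U_2U_3,\qquad V_0^3=V_1V_2V_3 .
\]
Its inverse is $(U_1/U_0,\,U_2/U_0,\,V_1/V_0,\,V_2/V_0,\,V_0/U_0)$, so points with positive coordinates come from $\R^5_{>0}$. The forms of Lemma~\ref{lem:cubics} embed $\mathbb P^2$ as a real plane in $\mathbb P^7$. Substituting the monomials into five independent real linear equations of this plane, we obtain a system supported on $\A$. By Lemma~\ref{lem:cubics}, the plane contains nine positive points of $X$, and at each of them no nonzero tangent vector of the plane is tangent to $X$. These points give nine nondegenerate positive solutions.
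\end{proof}

\section{The lifting bound}\label{sec:lifting}

We use the following case of Bernstein's theorem \cite{Be}. Let $Q\subset\R^{n+1}$ be a lattice polytope with normalized volume $\Vol(Q)$, and let $d$ be a positive integer. If $g_1,\dots,g_n$ have their exponents in $Q$, and $g_{n+1}$ has its exponents in a lattice translate of $dQ$, then $g_1=\dots=g_{n+1}=0$ has at most $d\Vol(Q)$ isolated solutions in $(\C^*)^{n+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $\tilde a_i=(a_i,h_i)$ and $Q=\conv(\A_h)$. After translating $\A$ and adding a constant to $h$, we may assume that $\tilde a_1=0$. Define $g\colon(\R^*)^{n+1}\to\R^n$ by
\[
g_l(x,s)=\sum_{i=1}^Nc_{li}\,x^{a_i}s^{h_i},\qquad l=1,\dots,n.
\]
A small change of the constant terms $c_{l1}$ does not decrease the number $S$ of nondegenerate solutions of~\eqref{eq:system} in $(\R^*)^n$. By Sard's theorem, we may thus assume that $0$ is a regular value of $g$. Then $Z=g^{-1}(0)$ is a smooth real analytic curve, closed in $(\R^*)^{n+1}$. We mark on $Z$ the $S$ points $(x,1)$, where $x$ is a nondegenerate solution. Let $Z_1,\dots,Z_r$ be the connected components of $Z$ which contain a marked point, and let $\nu$ be the number of noncompact ones among them.

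\emph{Step 1: the critical points of $s$.} The Laurent polynomial
\[
J=\det\Big(x_j\frac{\partial g_l}{\partial x_j}\Big)_{1\le l,j\le n}
\]
has its exponents in $nQ$. It vanishes at a point of $Z$ exactly when the tangent line of $Z$ lies in the kernel of $ds$, that is, at the critical points of $s|_Z$. It does not vanish at the marked points.

By Rolle's theorem, there is a critical point of $s$ between any two consecutive marked points of $Z_j$. Hence the number of zeros of $J$ on $Z_j$ is at least the number of marked points if $Z_j$ is a circle, and at least this number minus one otherwise. In total, $J$ has at least $S-\nu$ zeros on $Z_1\cup\dots\cup Z_r$.

The function $J$ is analytic and not identically zero on $Z_j$, so it vanishes to finite order at each of these zeros. Near such a point, the complex zero set of $g$ is a smooth curve, parametrized by the holomorphic extension of a local analytic parametrization of $Z_j$. The point is therefore an isolated complex solution of $g_1=\dots=g_n=J=0$. Bernstein's theorem gives
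\begin{equation}\label{eq:crit}
S-\nu\le n\Vol(\A_h).
\end{equation}

\emph{Step 2: the noncompact components.} Let $v$ be the sum of $n+2$ affinely independent points of $\A_h$. It lies in the interior of $(n+2)Q$. With $X=(x,s)$, put
\[
\psi(X)=\sum_{i=1}^NX^{2(n+2)\tilde a_i-2v}.
\]
The exponents of $\psi$ have even coordinates, and their convex hull $2(n+2)Q-2v$ contains the origin in its interior. So $\psi$ is positive on $(\R^*)^{n+1}$, and its sublevel sets are compact. In particular, $\psi$ tends to $+\infty$ at both ends of each noncompact $Z_j$.

Let $R$ be a sufficiently large regular value of $\psi|_Z$. Each noncompact $Z_j$ contains at least two points where $\psi=R$, and these are nondegenerate solutions of $g_1=\dots=g_n=\psi-R=0$. Since the exponents of $\psi-R$ lie in $2(n+2)Q-2v$, Bernstein's theorem gives $2\nu\le2(n+2)\Vol(\A_h)$. Together with~\eqref{eq:crit}, this yields $S\le(2n+2)\Vol(\A_h)$.
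\end{proof}

\begin{remark}\label{rem:sharp}
Suppose that $k=1$ and that $\A$ affinely generates $\Z^n$. The matrix with columns $(1,a_i)$ can then be completed by a row $h$ to a unimodular matrix, so that $\Vol(\A_h)=1$. Theorem~\ref{thm:D} gives the bound $2n+2$. The sharp bound for such supports is $2n+1$ \cite{BBS}.
\end{remark}

\section{Short relations}\label{sec:short}

In this section $m=\min(k,n+1)$, and $E\subset\R^N$ is the linear span of $L$. The orthogonal complement of $E$ is the space of affine vectors.

\subsection{The dual lattice}

\begin{lemma}\label{lem:volume}
Let $h,r\in\R^N$ be such that $h$ is not affine and $h-r$ is affine. Then
\[
\Vol(\A_h)\le\Vol(\A)\cdot\min\big(\|r\|_1,\ 2m\|r\|_\infty\big).
\]
\end{lemma}

\begin{proof}
A volume preserving affine map sends $\A_h$ to $\A_r$. Triangulating the upper and lower boundaries of $\conv(\A_r)$ without new vertices, and projecting, we get two triangulations $T^+$ and $T^-$ of $\conv(\A)$. The upper and lower boundaries are the graphs of functions which are affine on the simplices of $T^+$ and $T^-$ respectively, with value $r_i$ at a vertex $a_i$. Let $\varphi_i^\pm$ be the sum of the normalized volumes of the $n$-simplices of $T^\pm$ which have $a_i$ as a vertex. The mean of an affine function on a simplex is the mean of its values at the vertices. Integrating the difference of the two functions therefore gives
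\[
\Vol(\A_r)=\sum_{i=1}^N(\varphi_i^+-\varphi_i^-)\,r_i .
\]
With $V=\Vol(\A)$, we have
\[
0\le\varphi_i^\pm\le V,\qquad\sum_i\varphi_i^\pm=(n+1)V,\qquad\sum_i(V-\varphi_i^\pm)=kV .
\]
Hence $\|\varphi^+-\varphi^-\|_\infty\le V$ and $\|\varphi^+-\varphi^-\|_1\le2mV$, and the lemma follows.
\end{proof}

\begin{corollary}\label{cor:dual}
Suppose that $\A$ supports a maximally real system. Let $r\in\R^N$ be such that $b\mapsto\langle r,b\rangle$ is integer valued and not identically zero on $L$. Then
\[
\|r\|_1\ge\frac1{2(n+1)}\qquad\text{and}\qquad\|r\|_\infty\ge\frac1{4m(n+1)} .
\]
\end{corollary}

\begin{proof}
Since $\Z^N/L$ is torsion free, $L$ is a direct summand of $\Z^N$. So there is $h\in\Z^N$ with $\langle h,b\rangle=\langle r,b\rangle$ for all $b\in L$. Then $h-r$ is affine and $h$ is not. Theorem~\ref{thm:D} gives $\Vol(\A)\le2(n+1)\Vol(\A_h)$, and we apply Lemma~\ref{lem:volume}.
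\end{proof}

\begin{example}[The supports $\A_{n,k}$, continued]
Let $r$ have coordinate $1/n$ at the point $e_2$ of $\A_{n,k}$, and $0$ elsewhere. Then $\langle r,b\rangle=-b_w$ for every relation $b$, and $\|r\|_1=1/n$. By Proposition~\ref{prop:even}, the first inequality of Corollary~\ref{cor:dual} is optimal up to a factor $2+2/n$.
\end{example}

\subsection{Two transference inequalities}

\begin{lemma}\label{lem:transference}
Let $\Lambda$ be a lattice of full rank in a normed space of dimension $k$, and let $\varepsilon>0$. Suppose that every nonzero linear form which is integer valued on $\Lambda$ has dual norm at least $\varepsilon$. Then $\Lambda$ contains $k$ independent vectors of norm at most $k^{3/2}/\varepsilon$.
\end{lemma}

\begin{proof}
For a Euclidean norm, the statement holds with $k/\varepsilon$ by Banaszczyk's transference theorem \cite[Theorem~2.1]{Ba93}. For a general norm $\|\cdot\|$, John's theorem \cite{John} provides a Euclidean norm $|\cdot|$ with $|x|\le\|x\|\le\sqrt k\,|x|$. The dual norm of $|\cdot|$ is at least that of $\|\cdot\|$, so the hypothesis holds for $|\cdot|$. The $k$ vectors obtained in this way satisfy $\|x\|\le\sqrt k\cdot k/\varepsilon$.
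\end{proof}

For a lattice $\Lambda$ which spans $E\subset\R^N$, let $\Lambda^*$ be the lattice of the vectors $u\in E$ such that $\langle u,x\rangle\in\Z$ for all $x\in\Lambda$. The next lemma is proved by the method of \cite{Ba95}. We give the argument, since $E$ is a proper subspace here.

\begin{lemma}\label{lem:gauss}
If every nonzero $u\in\Lambda^*$ satisfies $\|u\|_\infty\ge\varepsilon>0$, then $E$ is spanned by the vectors $x\in\Lambda$ with $\|x\|_\infty\le2\log(8N)/(\pi\varepsilon)$.
\end{lemma}

\begin{proof}
For a discrete set $Y\subset E$, put $\rho(Y)=\sum_{x\in Y}e^{-\pi|x|^2}$, where $|\cdot|$ is the standard Euclidean norm. For any lattice $\Gamma$ which spans $E$ and any $v\in E$, Poisson summation gives
\begin{equation}\label{eq:poisson}
\frac{\rho(\Gamma+v)}{\rho(\Gamma)}=\frac1{\rho(\Gamma^*)}\sum_{x\in\Gamma^*}e^{-\pi|x|^2}\cos\big(2\pi\langle x,v\rangle\big)\le1 .
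\end{equation}
If $y\in\R^N$ has orthogonal projection $y'$ on $E$, it follows that
\[
\sum_{x\in\Gamma+v}e^{-\pi|x|^2+2\pi\langle x,y\rangle}=e^{\pi|y'|^2}\rho(\Gamma+v-y')\le e^{\pi|y|^2}\rho(\Gamma).
\]
Define $R>0$ by $\pi R^2=\log(8N)$. Taking for $y$ the $2N$ vectors with one coordinate $\pm R$ and the others zero, we get
\begin{equation}\label{eq:tail}
\rho\big(\{x\in\Gamma+v:\ \|x\|_\infty\ge R\}\big)\le2Ne^{-\pi R^2}\rho(\Gamma)=\tfrac14\rho(\Gamma).
\end{equation}

By rescaling $\Lambda$, we may assume that $\varepsilon=2R$. The bound in the statement is then $R$. Suppose that the vectors $x\in\Lambda$ with $\|x\|_\infty\le R$ do not span $E$. Then some primitive vector $u\in\Lambda^*$ is orthogonal to all of them. By~\eqref{eq:tail}, these vectors account for at least three quarters of $\rho(\Lambda)$. Hence~\eqref{eq:poisson}, with $\Gamma=\Lambda^*$ and $v=u/2$, gives
\[
\frac{\rho(\Lambda^*+u/2)}{\rho(\Lambda^*)}\ge\frac34-\frac14=\frac12 .
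\]
On the other hand, since $u$ is primitive, each point of $\Lambda^*+u/2$ is half of a nonzero vector of $\Lambda^*$. Its supremum norm is thus at least $R$. By~\eqref{eq:tail}, the same ratio is at most $1/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
1. Equip $E$ with the norm $\|\cdot\|_\infty$. By the Hahn--Banach theorem, any linear form on $E$ can be written $\langle r,\cdot\rangle$, where $\|r\|_1$ equals its dual norm. By Corollary~\ref{cor:dual}, Lemma~\ref{lem:transference} applies to $L$ with $\varepsilon=1/(2(n+1))$.

2. By Corollary~\ref{cor:dual}, Lemma~\ref{lem:gauss} applies to $L$ with $\varepsilon=1/(4m(n+1))$. It gives $c(\A)\le\frac8\pi m(n+1)\log(8N)$, and $8/\pi<3$.

3. Argue as in~1, with the norm $\|\cdot\|_1$ on $E$. The dual norm of a linear form is now $\|r\|_\infty$ for a suitable $r$, and Lemma~\ref{lem:transference} applies with $\varepsilon=1/(4m(n+1))$.
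\end{proof}

\begin{remark}\label{rem:basis}
A lattice of rank $k$ which contains $k$ independent vectors of norm at most $c$ has a basis over $\Z$ whose vectors have norm at most $\max(1,k/2)\,c$ \cite[Chapter~V, Lemma~8]{Cas}. Hence, for fixed $k\ge2$, the optimal bound for the coefficients is of order $n$ for bases over $\Z$ as well.
\end{remark}

\section{Balanced triangulations}\label{sec:balanced}

A triangulation of $\conv(\A)$ is \emph{unimodular} if its $n$-simplices have normalized volume $1$, and \emph{balanced} if its vertices can be coloured with $n+1$ colours so that the ends of each edge have different colours. A regular triangulation with these two properties produces a maximally positive system \cite{SS,BSp}. We show that this construction never yields a support with $c(\A)>2$.

\begin{proposition}\label{prop:balanced}
Suppose that $\A$ is the vertex set of a regular unimodular balanced triangulation of $\conv(\A)$. Then the relations of the form $a_i+a_j=a_p+a_q$ span $E$. In particular, $c(\A)\le2$.
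\end{proposition}

\begin{proof}
Let $h\in\R^N$ be heights whose lower convex hull induces the triangulation, and let $a_i\neq a_j$ have the same colour. Their midpoint lies in an $n$-simplex $\sigma$. The vectors $(1,a)$, where $a$ is a vertex of $\sigma$, form a basis of $\Z^{n+1}$, and $(2,a_i+a_j)$ has nonnegative coordinates in this basis. Hence $a_i+a_j=a_p+a_q$ for two vertices $a_p,a_q$ of $\sigma$, possibly equal. The affine function which agrees with $h$ at the vertices of $\sigma$ is strictly smaller than $h$ at the other points of $\A$. Since $a_i$ and $a_j$ are not both vertices of $\sigma$, we get $h_i+h_j>h_p+h_q$.

Let $I\subset\C[u_1,\dots,u_N]$ be the homogeneous ideal generated by the binomials $u_iu_j-u_pu_q$ obtained in this way, and let $k'$ be the rank of the corresponding relations. The zero set of $I$ in $(\C^*)^N$ is a subgroup of dimension $N-k'$. The initial ideal of $I$ for the weights $h$ contains $u_iu_j$ for each pair of distinct points of the same colour. At any of its zeros, at most one coordinate of each colour is nonzero, so its zero set has dimension at most $n+1$. A homogeneous ideal and its initial ideal have the same Hilbert function. Therefore $N-k'\le n+1$, that is, $k'=k$.
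\end{proof}

\end{document}
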